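\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\wM}{\widetilde{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Radial maximal functions]{A short proof of the gradient bounds \\ for radial maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E35, 35K08}
\keywords{Maximal operators, Sobolev spaces, radial functions, heat kernel, Poisson kernel, sphere}

\begin{document}

\begin{abstract}
Carneiro and Gonz\'alez-Riquelme proved that the heat flow and Poisson maximal functions $u^*$ of a radial datum $u_0\in W^{1,1}(\R^d)$ have integrable weak gradients. We give a short, self-contained proof of their theorem, in the explicit form
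$$\|\nabla u^*\|_{L^1(\R^d)}\le (d+1)\,\|\nabla u_0\|_{L^1(\R^d)}.$$
The argument applies directly to Sobolev data and does not use Luiro's theorem on the uncentered Hardy-Littlewood maximal operator, on which the original proof rests. It also yields their two theorems for polar functions on $\Sd$, and Luiro's theorem itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ and $\widetilde M$ be the centered and uncentered Hardy-Littlewood maximal operators on $\R^d$. After Kinnunen \cite{Ki} showed that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, Haj\l asz and Onninen \cite{HO} asked whether $\|\nabla Mu_0\|_{L^1}$ is controlled by $\|\nabla u_0\|_{L^1}$. On the line, such bounds are due to Tanaka \cite{Ta} and Aldaz and P\'erez L\'azaro \cite{AP} for $\widetilde M$, to Kurka \cite{Ku} for $M$, and to Carneiro and Svaiter \cite{CS} for the heat flow and Poisson maximal operators. In higher dimensions, Luiro \cite{Lu} treated $\widetilde M$ on radial data, and Carneiro and Gonz\'alez-Riquelme \cite{CGR} built on his work to obtain the three theorems below.

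More recently, Carneiro and Weigt \cite{CW} have handled all radial decreasing kernels when the datum is radial decreasing or a radial characteristic function. The preprints \cite{OAI} (for $d=2$) and \cite{Lo} (for $d\geq2$) present proofs of the bound for $M$ on general data, by much more elaborate methods. Our aim is to prove the theorems of \cite{CGR} by elementary means.

\subsection{Convolution kernels on $\R^d$}
Define $\varphi(\cdot,t)$, for $t>0$, by $\widehat\varphi(\xi,t)=e^{-t\,m(\xi)}$, where $m(\xi)$ is one of
\begin{equation}\label{symbols}
2\pi|\xi|,\qquad 4\pi^2|\xi|^2,\qquad \tfrac12\Big(\sqrt{1+16\pi^2|\xi|^2}-1\Big).
\end{equation}
The first two choices give the Poisson and heat kernels. In each case $\varphi(\cdot,t)$ is a radial non-increasing probability density. For the third kernel, introduced in \cite{CFS}, this holds because it is a mixture of Gaussians: the classical subordination formula gives
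$$e^{-t\,m(\xi)}=\int_0^\infty e^{-4\pi^2\tau|\xi|^2}\,\frac{t\,e^{-(t-\tau)^2/4\tau}}{\sqrt{4\pi\tau^3}}\,\d\tau.$$
For $u_0\in L^1(\R^d)$ put
$$u(x,t)=\big(|u_0|*\varphi(\cdot,t)\big)(x),\qquad u^*(x)=\sup_{t>0}u(x,t).$$
With $(a,b)=(1,0)$, $(0,1)$, $(1,1)$ respectively, we have $am^2+bm=4\pi^2|\xi|^2$. Hence $u$ is a smooth solution, for $t>0$, of
\begin{equation}\label{pde}
a\,u_{tt}-b\,u_t+\Delta u=0.
\end{equation}
The main result is \cite[Theorem 1]{CGR}, here with an explicit constant.

\begin{theorem}\label{Thm1}
Let $d\ge1$ and let $\varphi$ be any of the three kernels given by \eqref{symbols}. For every radial $u_0\in W^{1,1}(\R^d)$, the function $u^*$ is weakly differentiable and
$$\|\nabla u^*\|_{L^1(\R^d)}\le(d+1)\,\|\nabla u_0\|_{L^1(\R^d)}.$$
\end{theorem}

\subsection{The uncentered maximal operator on $\Sd$}
Let $\sigma$ be the surface measure on $\Sd\subset\R^{d+1}$, and let $\theta(\xi)\in[0,\pi]$ be the geodesic distance from $\xi$ to the pole ${\bf e}=(1,0,\dots,0)$. A function of $\theta$ alone is called \emph{polar}. Set
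$$\wM u_0(\xi)=\sup_{\cB\ni\xi}\frac1{\sigma(\cB)}\int_{\cB}|u_0|\,\d\sigma,$$
where $\cB$ runs over the closed geodesic balls of positive radius. The next statement is \cite[Theorem 2]{CGR}.

\begin{theorem}\label{Thm2}
For every polar $u_0\in W^{1,1}(\Sd)$, the function $\wM u_0$ is weakly differentiable and
$$\|\nabla\wM u_0\|_{L^1(\Sd)}\lesssim_d\|\nabla u_0\|_{L^1(\Sd)}.$$
\end{theorem}

\subsection{Convolution kernels on $\Sd$}
For $u_0\in L^1(\Sd)$, let $u(\xi,t)$ be either the heat flow $e^{t\Delta}|u_0|(\xi)$ or the harmonic extension of $|u_0|$ to the unit ball, evaluated at $\rho\xi$ with $\rho=e^{-t}$:
$$u(\xi,t)=\frac1{\sigma(\Sd)}\int_{\Sd}\frac{1-\rho^2}{|\rho\xi-\eta|^{d+1}}\,|u_0(\eta)|\,\d\sigma(\eta).$$
Again write $u^*=\sup_{t>0}u(\cdot,t)$. The last statement is \cite[Theorem 3]{CGR}.

\begin{theorem}\label{Thm3}
For every polar $u_0\in W^{1,1}(\Sd)$, the heat flow and Poisson maximal functions $u^*$ are weakly differentiable and
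$$\|\nabla u^*\|_{L^1(\Sd)}\lesssim_d\|\nabla u_0\|_{L^1(\Sd)}.$$
\end{theorem}

\subsection{The method and its sources}
In \cite{CGR}, Theorem \ref{Thm1} is first proved for Lipschitz data. The subharmonicity of $u^*$ in the detachment set $\{u^*>|u_0|\}$ is quoted from \cite{CS,CFS}. An integration by parts then leaves the error term $\int\widetilde Mu_0(x)|x|^{-1}\d x$, which is estimated by Luiro's theorem. An approximation argument gives the general case. Theorem \ref{Thm2} is proved by carrying Luiro's analysis of optimal balls over to the sphere, and is then used to obtain Theorem \ref{Thm3}.

Our main observation is that the error term needs no information on the gradient of any maximal function. A radial datum lies below a superposition of characteristic functions of balls, at the cost of its own variation, and for a single ball the estimate is immediate. If $f$ and $F$ denote $|u_0|$ and $u^*$ as functions of the radius, this leads to
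\begin{equation}\label{key}
\int_r^\infty|F'|\le\int_r^\infty|f'|+\int_0^\infty|f'(s)|\min\Big\{1,\Big(\frac sr\Big)^d\Big\}\,\d s\qquad(r>0),
\end{equation}
and Theorem \ref{Thm1} follows by integrating in $r$. A second observation removes the approximation step: after a change of variable, $F$ is convex in the detachment set, so its regularity there is automatic.

Several ideas are borrowed. Summing over detachment intervals without local maxima, as in Lemma \ref{LemVar}, goes back to \cite{Ta,AP,CS}, and its use for radial data to \cite{Lu,CGR}. Lemma \ref{LemConv} is a radial form of the subharmonicity found in \cite{CS,CFS}, which we prove by the touching argument familiar from viscosity solutions. Step 2 of \S\ref{SecUnc} appears, for $\widetilde M$, in \cite[\S2.3]{CGM}. Radial decreasing data were already known to be an easier case; see \cite[Corollary 3.1]{Lu} and \cite{CW}, where the maximal function of a ball is estimated much more precisely than here. None of these results is assumed below.

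\subsection{Notation}
We write $A\lesssim_dB$ when $A\le C_dB$ with $C_d$ depending only on $d$. The open ball of radius $s$ about the origin of $\R^d$ is $B_s$, and $\kappa_{d-1}$ is the area of $\mathbb S^{d-1}$, with $\kappa_0=2$. Since $|\nabla|u_0||\le|\nabla u_0|$, \emph{we assume from now on that $u_0\ge0$}.

\section{Proof of Theorem \ref{Thm1}}

\subsection{Profiles}\label{SecProf}
A radial function $g(|x|)$ on $\R^d$, or a polar function $g(\theta(\xi))$ on $\Sd$, is determined by its \emph{profile} $g:I\to\R$. The interval $I$ and the volume weight $w$ are
$$I=(0,\infty),\quad w(r)=r^{d-1}\quad\text{on }\R^d;\qquad\quad I=(0,\pi),\quad w(r)=(\sin r)^{d-1}\quad\text{on }\Sd.$$
On profiles the Laplacian acts by $g\mapsto w^{-1}(wg')'$.

We recall a standard fact. Such a function $v$ is weakly differentiable with $\nabla v\in L^1$ if and only if its profile has a locally absolutely continuous representative $g$ with $\int_I|g'|w<\infty$. In that case
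\begin{equation}\label{norm}
\|\nabla v\|_{L^1}=\kappa_{d-1}\int_I|g'|\,w.
\end{equation}
Away from the origin or the poles, this is just the passage to polar coordinates. To see that these points are removable, take $\psi_n\in C_c^\infty(I)$ with $\psi_n\to g'$ in $L^1(w\,\d r)$. The profiles $g_n(r)=g(1)+\int_1^r\psi_n$ define smooth functions on the whole space, whose gradients converge in $L^1$. These functions converge to $v$ in $L^1_{\rm loc}$, since Fubini's theorem gives $\int_0^1|g_n-g|w\le\int_0^1|\psi_n-g'|w$, with a similar bound near $\pi$.

Throughout, $f$ is the locally absolutely continuous profile of $u_0$.

\subsection{Two one-dimensional lemmas}
Let $f\le F$ be continuous functions on $I$. We consider the following property of $F$:
\begin{equation}\label{P}\tag{P}
\begin{gathered}
\text{on each compact interval contained in }A:=\{F>f\},\\
F\text{ is Lipschitz and attains its maximum at an endpoint.}
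\end{gathered}
\end{equation}

\begin{lemma}\label{LemVar}
Let $f$ be locally absolutely continuous, let $F\ge f$ be continuous and satisfy \eqref{P}, and put $h=F-f$. Then $F$ is locally absolutely continuous and, for all $\alpha<\beta$ in $I$,
\begin{equation}\label{var}
\int_\alpha^\beta|F'|\le\int_\alpha^\beta|f'|+h(\alpha)+h(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Let $(p,q)$ be a component of $A\cap(\alpha,\beta)$, and let $\tau$ minimize $F$ on $[p,q]$. By \eqref{P} and continuity, $F(y)\le\max\{F(x),F(z)\}$ whenever $p\le x\le y\le z\le q$. Taking $z=\tau$, and then $x=\tau$, shows that $F$ is non-increasing on $[p,\tau]$ and non-decreasing on $[\tau,q]$. Being also locally Lipschitz in $(p,q)$, it is absolutely continuous on $[p,q]$. As $F(\tau)\ge f(\tau)$,
$$\int_p^q|F'|=F(p)+F(q)-2F(\tau)\le\int_p^q|f'|+h(p)+h(q).$$
Now $h(p)=0$ unless $p=\alpha$, and $h(q)=0$ unless $q=\beta$. Summing over the components, we get $\sum h(p)=h(\alpha)$ and $\sum h(q)=h(\beta)$. So if we set $G=F'$ on $A$ and $G=f'$ elsewhere, then \eqref{var} holds with $G$ in place of $F'$. In particular $G$ is locally integrable, and
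$$\int_\alpha^\beta(G-f')=\sum\big(h(q)-h(p)\big)=h(\beta)-h(\alpha).$$
Thus $F(\beta)-F(\alpha)=\int_\alpha^\beta G$ for all $\alpha<\beta$, which finishes the proof.
\end{proof}

\begin{lemma}\label{LemConv}
Let $u$ be continuous on $I\times[0,\infty]$, with $u(\cdot,0)=f$ and $u(\cdot,\infty)$ constant. Suppose that in $I\times(0,\infty)$ it is a $C^2$ solution of
$$a\,u_{tt}-b\,u_t+w^{-1}(wu_r)_r=0,$$
where $a,b\ge0$. Then $F=\sup_{t>0}u(\cdot,t)$ is continuous, $F\ge f$, and $F$ satisfies \eqref{P}.
\end{lemma}

\begin{proof}
We have $F=\max_{t\in[0,\infty]}u(\cdot,t)\ge f$, and this is continuous because $[0,\infty]$ is compact. In the variable $y=\int_1^r w^{-1}$ the equation reads
$$u_{yy}=w^2(b\,u_t-a\,u_{tt}).$$
It suffices to show that $F$ is a convex function of $y$ on each component of $A$. Indeed, convex functions on open intervals are locally Lipschitz and attain their maxima over compact intervals at endpoints.

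If convexity fails, then on some compact interval in $A$ the function $F$ rises above its chord $\ell$. For small $\varepsilon>0$, the function $F-\ell+\varepsilon y^2$ has a local maximum at an interior point $y_0$ of that interval. Choose $t_0$ with $u(y_0,t_0)=F(y_0)$; since $y_0$ lies in $A$, we have $t_0\ne0$. As $u(\cdot,t_0)\le F$, the function $u(\cdot,t_0)-\ell+\varepsilon y^2$ also has a local maximum at $y_0$, so
$$u_{yy}(y_0,t_0)\le-2\varepsilon.$$
This excludes $t_0=\infty$. Thus $t_0$ is an interior maximum point of $u(y_0,\cdot)$, where $u_t=0$ and $u_{tt}\le0$. The equation then gives $u_{yy}(y_0,t_0)\ge0$, a contradiction.
\end{proof}

\subsection{The gradient bound}\label{SecEuc}
Let $F$ be the profile of $u^*$.

\subsubsection*{Step 1: The lemmas apply}
As $t\to\infty$ we have $|u(x,t)|\le\|u_0\|_{L^1}\int e^{-tm(\xi)}\,\d\xi\to0$. As $t\to0$ we have $\widehat\varphi\to1$, so the mass of $\varphi(\cdot,t)$ concentrates at the origin. By radial monotonicity, $\varphi(\cdot,t)$ then tends to $0$ uniformly outside each ball $B_\delta$. Since $u_0$ is integrable and continuous off the origin, $u(\cdot,t)\to u_0$ locally uniformly in $\R^d\setminus\{0\}$. In view of \eqref{pde}, the profile of $u$ satisfies the hypotheses of Lemma \ref{LemConv}. By Lemma \ref{LemVar}, $F$ is locally absolutely continuous and \eqref{var} holds.

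\subsubsection*{Step 2: A pointwise bound}
The function $v=\chi_{B_s}*\varphi(\cdot,t)$ is radial non-increasing. (By the layer cake formula, this reduces to the fact that two balls overlap less as their centers move apart.) Hence $|B_{|x|}|\,v(x)\le\int v=|B_s|$. Since also $v\le1$,
$$\big(\chi_{B_s}*\varphi(\cdot,t)\big)(x)\le\min\big\{1,(s/|x|)^d\big\}.$$
Both $f$ and $f'$ are integrable on $(1,\infty)$, so $f$ vanishes at infinity and
$$u_0(x)\le\int_{|x|}^\infty|f'(s)|\,\d s=\int_0^\infty|f'(s)|\,\chi_{B_s}(x)\,\d s.$$
Convolving with $\varphi(\cdot,t)$ and taking the supremum over $t$, we get
\begin{equation}\label{height}
h(r)\le F(r)\le\int_0^\infty|f'(s)|\min\big\{1,(s/r)^d\big\}\,\d s.
\end{equation}

\subsubsection*{Step 3: Conclusion}
For $r\ge1$ the integrand in \eqref{height} is at most $|f'(s)|s^{d-1}$, so $h(r)\to0$ as $r\to\infty$ by dominated convergence. Taking $\alpha=r$ and $\beta\to\infty$ in \eqref{var}, and using \eqref{height}, we obtain \eqref{key}.

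If $d=1$, letting $r\to0$ in \eqref{key} gives $\int_0^\infty|F'|\le2\int_0^\infty|f'|$. If $d\ge2$, we multiply \eqref{key} by $(d-1)r^{d-2}$ and integrate over $(0,\infty)$. Since
\begin{equation}\label{calc}
\int_0^\infty\min\big\{1,(s/r)^d\big\}\,(d-1)r^{d-2}\,\d r=s^{d-1}+(d-1)s^{d-1}=d\,s^{d-1},
\end{equation}
Tonelli's theorem yields
$$\int_0^\infty|F'(s)|\,s^{d-1}\,\d s\le(1+d)\int_0^\infty|f'(s)|\,s^{d-1}\,\d s.$$
By \S\ref{SecProf}, this is Theorem \ref{Thm1}. \qed

\section{Proof of Theorem \ref{Thm2}}

\subsection{A gradient bound for polar majorants}
The following spherical version of Steps 2 and 3 above will serve for both remaining theorems.

\begin{proposition}\label{PropSph}
Let $u_0\in W^{1,1}(\Sd)$ be nonnegative and polar. Let $v$ be a polar function with $u_0\le v\le\wM u_0$ away from the poles, whose profile $F$ is continuous and satisfies \eqref{P}. Then $v$ is weakly differentiable and $\|\nabla v\|_{L^1(\Sd)}\lesssim_d\|\nabla u_0\|_{L^1(\Sd)}$.
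\end{proposition}

\begin{proof}
For $s\in(0,\pi)$ put $\bar s=\min\{s,\pi-s\}$, which is comparable to $\sin s$. Let $E_s$ be the cap $\{\theta<s\}$ if $s\le\pi/2$, and the cap $\{\theta>s\}$ otherwise. It is a ball of radius $\bar s$ about a pole. With $c=f(\pi/2)$, the fundamental theorem of calculus gives, away from the poles,
\begin{equation}\label{caps}
|u_0-c|\le\int_0^\pi|f'(s)|\,\chi_{E_s}\,\d s.
\end{equation}
Let $\theta(\xi)=r\in(0,\pi)$. Every ball $\cB\ni\xi$ satisfies
\begin{equation}\label{overlap}
\frac{\sigma(\cB\cap E_s)}{\sigma(\cB)}\lesssim_d\min\Big\{1,\Big(\frac{\sin s}{\sin r}\Big)^d\Big\}.
\end{equation}
This is clear if $\bar r\le3\bar s$. If $\bar r>3\bar s$ and $\cB$ meets $E_s$, then $\cB$ has radius at least $(\bar r-\bar s)/2\ge\bar r/3$, so the left side is $\lesssim_d(\bar s/\bar r)^d$. From \eqref{caps} and \eqref{overlap},
$$h(r)\le\wM(u_0-c)(\xi)+|u_0(\xi)-c|\le2\,\wM(u_0-c)(\xi)\lesssim_d\int_0^\pi|f'(s)|\min\Big\{1,\Big(\frac{\sin s}{\sin r}\Big)^d\Big\}\,\d s.$$
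By Lemma \ref{LemVar}, $F$ is locally absolutely continuous and, for $0<r<\pi/2$,
$$\int_r^{\pi-r}|F'|\le\int_r^{\pi-r}|f'|+C_d\int_0^\pi|f'(s)|\min\Big\{1,\Big(\frac{\sin s}{\sin r}\Big)^d\Big\}\,\d s.$$
If $d=1$, let $r\to0$. If $d\ge2$, multiply by $w'(r)\geq0$ and integrate over $(0,\pi/2)$, applying \eqref{calc} in the variable $\sin r$. Either way,
$$\int_0^\pi|F'|\,w\le(1+d\,C_d)\int_0^\pi|f'|\,w,$$
and \S\ref{SecProf} concludes the proof.
\end{proof}

\subsection{The uncentered operator}\label{SecUnc}
The function $\wM u_0$ is polar; let $F$ be its profile. We check the hypotheses of Proposition \ref{PropSph}.

\subsubsection*{Step 1: Regularity}
Let $R_r$ be the rotation by the angle $r$ in the first two coordinates, so that $\theta(R_r{\bf e})=r$ for $r\in I$. Then
$$F(r)=\sup_{\cB\ni{\bf e}}\frac1{\sigma(\cB)}\int_{\cB}u_0\circ R_r\,\d\sigma.$$
Let $F_\delta$ be the same supremum over balls of radius at least $\delta$. We have $\|u_0\circ R_r-u_0\circ R_{r'}\|_{L^1}\le|r-r'|\,\|\nabla u_0\|_{L^1}$, first for smooth functions and then by density. Hence $F_\delta$ is Lipschitz.

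Fix a compact interval $K\subset I$. By the continuity of $f$, for $r\in K$ the averages with radius less than $\delta$ differ from $f(r)$ by at most some $\omega(\delta)$, which tends to $0$ with $\delta$. Therefore, on $K$,
$$\max\{f,F_\delta\}\le F\le\max\{f+\omega(\delta),F_\delta\}.$$
Thus $F\ge f$, and $F$ is continuous as a locally uniform limit of continuous functions. If $K\subset A$, choose $\delta$ with $\omega(\delta)<\min_K(F-f)$. Then $F=F_\delta$ on $K$, so $F$ is Lipschitz there.

\subsubsection*{Step 2: Maxima occur at endpoints}
Let $[p,q]\subset A$ and suppose that $\max_{[p,q]}F$ exceeds both $F(p)$ and $F(q)$. It also exceeds $\max_{[p,q]}f$. So some ball $\cB$ meeting the band $\{p\le\theta\le q\}$ has an average larger than all three numbers. This ball cannot meet $\{\theta=p\}$ or $\{\theta=q\}$, by the definition of $F(p)$ and $F(q)$. Being connected, it lies inside the band. Its average is then at most $\max_{[p,q]}f$, a contradiction.

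Hence \eqref{P} holds, and Proposition \ref{PropSph} gives Theorem \ref{Thm2}. \qed

\smallskip

\noindent\emph{Remark.} With translations in place of rotations, these two steps apply to $\widetilde M$ on $\R^d$. The argument for \eqref{overlap} gives $\widetilde M\chi_{B_s}(x)\le\min\{1,(3s/|x|)^d\}$. Steps 2 and 3 of \S\ref{SecEuc} then prove Luiro's theorem \cite{Lu}, in the form
$$\|\nabla\widetilde Mu_0\|_{L^1(\R^d)}\le\big(1+d\,3^{d-1}\big)\|\nabla u_0\|_{L^1(\R^d)}\qquad\text{for radial }u_0\in W^{1,1}(\R^d).$$

\section{Proof of Theorem \ref{Thm3}}

We use the following classical properties of the heat and Poisson kernels on $\Sd$. Each is a nonnegative, non-increasing function of the geodesic distance, with integral $1$. Each is an approximate identity as $t\to0$, and converges uniformly to $1/\sigma(\Sd)$ as $t\to\infty$. For the Poisson kernel these facts are visible in its formula. For the heat kernel see \cite{CY} and \cite[Chapter III]{SY}.

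By the layer cake formula, $u(\xi,t)$ is a mixture of averages of $u_0$ over balls centered at $\xi$, so $u^*\le\wM u_0$. As in Step 1 of \S\ref{SecEuc}, the profile of $u$ extends continuously to $I\times[0,\infty]$, with value $f$ at $t=0$ and a constant value at $t=\infty$.

The heat flow solves \eqref{pde} with $(a,b)=(0,1)$, where $\Delta$ is now the spherical Laplacian. In the Poisson case, Laplace's equation $\rho^2u_{\rho\rho}+d\,\rho\,u_\rho+\Delta u=0$ becomes \eqref{pde} with $(a,b)=(1,d-1)$ under the substitution $\rho=e^{-t}$. In both cases Lemma \ref{LemConv} shows that the profile of $u^*$ is continuous, lies above $f$ and satisfies \eqref{P}. Proposition \ref{PropSph} gives Theorem \ref{Thm3}. \qed

\begin{thebibliography}{99}

\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro, \emph{Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

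\bibitem{CFS} E. Carneiro, R. Finder and M. Sousa, \emph{On the variation of maximal operators of convolution type II}, Rev. Mat. Iberoam. 34 (2018), 739--766.

\bibitem{CGR} E. Carneiro and C. Gonz\'alez-Riquelme, \emph{Gradient bounds for radial maximal functions}, arXiv:1906.01487 (2019).

\bibitem{CGM} E. Carneiro, C. Gonz\'alez-Riquelme and J. Madrid, \emph{Sunrise strategy for the continuity of maximal operators}, arXiv:2008.07810 (2020).

\bibitem{CS} E. Carneiro and B. F. Svaiter, \emph{On the variation of maximal operators of convolution type}, J. Funct. Anal. 265 (2013), 837--865.

\bibitem{CW} E. Carneiro and J. Weigt, \emph{On the variation and asymptotics of maximal functions}, arXiv:2610.18544 (2026).

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{HO} P. Haj\l asz and J. Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

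\bibitem{Ki} J. Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

\bibitem{Ku} O. Kurka, \emph{On the variation of the Hardy-Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem{Lo} Z. Long, \emph{Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760 (2026).

\bibitem{Lu} H. Luiro, \emph{The variation of the maximal function of a radial function}, Ark. Mat. 56 (2018), 147--161.

\bibitem{OAI} OpenAI, \emph{An endpoint gradient bound for the centered disk maximal operator}, preprint (2026), \url{github.com/openai/math}.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{Ta} H. Tanaka, \emph{A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function}, Bull. Austral. Math. Soc. 65 (2002), 253--258.

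\end{thebibliography}

\end{document}
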